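# A short proof of Nakanishi's classification above the first excited energy for NLS with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakanishi classified the radial small-mass solutions of the three-dimensional focusing cubic Schrödinger equation with a potential, up to energies slightly above that of the first excited soliton. We give a short proof of the full theorem. It uses no profile decomposition, no minimal counterexample, no ejection lemma and no earlier nonlinear scattering theorem. Blow-up, scattering and the no-return property all come from one virial identity, localized at a fixed radius.

## 1. Introduction

### 1.1 The theorem

All functions are radial on $\mathbb R^3$, and $H^1_r$ is the radial Sobolev space. We write $(f|g)=\int f\bar g$, $\langle f,g\rangle=\operatorname{Re}(f|g)$ and $G(u)=\|u\|_4^4$. The equation
$$i\dot u+Hu=|u|^2u,\qquad H=-\Delta+V,\tag{1}$$
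conserves $M(u)=\frac12\|u\|_2^2$ and $E(u)=\frac12\langle Hu,u\rangle-\frac14G(u)$. We assume the following, which is part of the hypotheses of [N2].

* **(V1)** $V$ is real and radial, $V\in L^2$, $V/|x|\in L^1$, and $x\cdot\nabla V\in L^2+L^\infty$.
* **(V2)** On radial functions $H$ has exactly one eigenvalue, $e_0<0$, with normalized eigenfunction $\phi_0>0$.
* **(V3)** The wave operator $W=\lim_{t\to\infty}e^{itH}e^{it\Delta}$ and its adjoint are bounded on $L^p$ and $W^{1,p}$ for some $p\in(6,\infty)$.

A *soliton* is a solution $\varphi\in H^1_r$ of $(H+\omega)\varphi=|\varphi|^2\varphi$ with $\omega>0$. Let $\mathscr E_0(m)$ be the infimum of the energies of solitons of mass $m$, and $\mathscr E_1(m)$ the infimum of those that exceed $\mathscr E_0(m)$.

Section 2 recalls two families of solitons: the ground states $\Phi[z]\approx z\phi_0$, $|z|<z_*$, and the excited states $\Psi[\omega]$, $\omega>\omega_*$. Here $z_*$ is a small constant and $\omega_*$ a large one. Let $\mathcal N_\delta$ be the set of $\varphi$ such that $\|\varphi-e^{i\theta}\Psi[\omega]\|_{H^1_\omega}<\delta$ for some $\theta$ and some $\omega>\omega_*$, where
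$$\|f\|_{H^1_\omega}^2=\omega^{-1/2}\|\nabla f\|_2^2+\omega^{1/2}\|f\|_2^2 .$$

Let $T_+$ denote the maximal forward time of existence. Define three sets of data $u(0)\in H^1_r$.

* $\mathcal B$ (*blow-up*): $T_+<\infty$.
* $\mathcal T_\delta$ (*trapping*): $T_+=\infty$ and $u(t)\in\mathcal N_\delta$ for all large $t$.
* $\mathcal S$ (*scattering*): $T_+=\infty$ and $\|u(t)-\Phi[z(t)]-e^{-it\Delta}u_+\|_{H^1}\to0$ for some $u_+\in H^1_r$ and some $C^1$ function $z$ with $\limsup|z(t)|<z_*$.

The strict inequality in the last definition is automatic at small mass. It only keeps the rim $|z|=z_*$ of the parameter disc out of $\mathcal S$. The conjugate sets $\overline{\mathcal S},\overline{\mathcal B},\overline{\mathcal T_\delta}$ describe negative times. Put
$$\mathcal H=\{\varphi\in H^1_r:\ M(\varphi)<\mu,\ E(\varphi)<(1+\varepsilon^2)\mathscr E_1(M(\varphi))\}.$$

**Theorem** (Nakanishi [N2, Theorem 1.1]). *There is $C>0$ such that the following holds for all small $\mu,\varepsilon>0$, with $\delta=C\varepsilon$.*

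1. *$\mathcal H\subset\mathcal S\cup\mathcal B\cup\mathcal T_\delta$, and $\mathcal S$ is open in $H^1_r$.*
2. *Each of the nine sets $\mathcal H\cap\mathcal X\cap\overline{\mathcal Y}$, with $\mathcal X,\mathcal Y\in\{\mathcal S,\mathcal B,\mathcal T_\delta\}$, contains infinitely many orbits.*
3. *$\mathcal T_\delta\cap\mathcal H$ is a connected, unbounded $C^1$ manifold of codimension one.*
4. *$\mathcal T_\delta\cap\overline{\mathcal T_\delta}\cap\mathcal H$ is a connected $C^1$ manifold of codimension two, contained in $\mathcal N_\delta$.*
5. *$\mathcal T_\delta$ separates some connected open neighbourhood of $\mathcal T_\delta\cap\mathcal H$ into two connected open sets, one in $\mathcal S$ and one in $\mathcal B$.*
6. *$\mathcal T_\delta$ separates $\overline{\mathcal T_\delta}\cap\mathcal H$ into two connected manifolds, one in $\mathcal S$ and one in $\mathcal B$.*

### 1.2 Previous work and what is new

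To our knowledge, the only previous proof is the one in [N2]. It builds on the theory below the excited energy [N1], including a profile decomposition for time-dependent linearized equations. It also uses the results for $V=0$ below, at and above the ground state [HR, DR, NS]. To these it adds an ejection lemma, two localized virial identities, and two concentration-compactness arguments, each split into the cases of bounded and unbounded frequency.

The nonradial extension [MMS] of [N1] also uses profile decompositions. Later work above a ground state, such as [AIKN, GN], keeps the ejection lemma. Dodson and Murphy [DoM] removed concentration compactness for $V=0$ below the ground state.

What is new here is the proof. As in [N2], we rescale so that the excited state has unit size. We then use three observations.

1. The scalar $h(u)=G(\text{excited state})-G(u)$ controls the distance to the excited state linearly, up to $O(\varepsilon)$. Near that state, a virial derivative with *fixed* cut-off radius equals $h$ up to a small relative error once $|h|\ge\varepsilon$. This replaces the ejection lemma, the mollified distance and the sign functional of [N2].
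2. The potential spoils the sign of the virial derivative only when $\|u\|_4$ is small. Short periods of this kind are harmless. A long one forces scattering, with constants independent of the mass, because the dispersive estimate is scale invariant. This replaces all the concentration compactness.
3. All the geometric statements can be read off in one chart, built from the linearization at $V=0$. We need no spectral theory or variational characterization for $\Psi$. That $\Psi$ is the first excited state comes out as a corollary.

Several techniques are borrowed. Comparing the virial with its value at the soliton comes from the threshold analysis of [DuM, DR]. The virial weight goes back to [OT], and its use for scattering to [DoM]. The Duhamel splitting in Lemma 4 follows [T, DoM]. Lemma 2 adapts the endpoint Strichartz argument of [GNT], and Lemma 9 is Hadamard's graph transform (see [HPS]). The idea of a no-return theorem is due to Nakanishi and Schlag [NS].

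## 2. Standard tools

We use the $H^1$ Cauchy theory and the localized virial identity as in [C]. We also use the compact embedding $H^1_r\subset L^4$ and Strauss's inequality $|x|^2|f(x)|^2\lesssim\|f\|_2\|\nabla f\|_2$ [St]. The other quoted results are listed in this section.

### 2.1 The ground state without potential

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. The following facts are classical [W1, W2, Kw, Gr]; see also [DR, §2] and [NS, §2].

* **(Q1)** We have $4\|\nabla Q\|_2^2=3G(Q)$ and
$$\frac{G(f)}{G(Q)}\le\frac{\|f\|_2}{\|Q\|_2}\,\frac{\|\nabla f\|_2^3}{\|\nabla Q\|_2^3}.\tag{2}$$
A radial $f$ with the same $L^2$, $\dot H^1$ and $L^4$ norms as $Q$ equals $e^{i\theta}Q$.
* **(Q2)** On real radial functions, $L_+=-\Delta+1-3Q^2$ has Morse index one and trivial kernel. The operator $L_-=-\Delta+1-Q^2$ is nonnegative with kernel $\mathbb RQ$.
* **(Q3)** Let $\mathcal Lv=L_+\operatorname{Re}v+iL_-\operatorname{Im}v$. There are $\alpha>0$ and a radial Schwartz function $g\ne0$ with $i\mathcal Lg=\alpha g$.

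Put $B(v,w)=\langle\mathcal Lv,w\rangle$ and $Y=\{v\in H^1_r:\operatorname{Im}(v|Q^3)=0\}$. If $f$ is real and $B(f,f)<0$, then
$$B(v,v)\gtrsim_f\|v\|_{H^1}^2\qquad\text{for all }v\in Y\text{ with }B(f,v)=0.\tag{3}$$
Indeed, (Q2) makes $B$ positive definite on this subspace, and $B$ is a compact perturbation of the $H^1$ inner product. We may take $f=Q$, since $L_+Q=-2Q^3$.

### 2.2 The linear flow and the small solitons

Let $P_c=1-(\,\cdot\,|\phi_0)\phi_0$. Since $\int_0^\infty r|V|\,dr<\infty$, scattering theory for central potentials [RS, Ch. XI] gives $WW^*=P_c$ on radial functions. Thus $e^{itH}P_c=We^{-it\Delta}W^*$.

By (V3) and duality, $W$ and $W^*$ are bounded on $L^q$ for $p'\le q\le p$. Since $V\in L^2$, the operator $H$ has domain $H^2$ and maps $W^{2,6/5}$ to $L^{6/5}$. Intertwining and interpolation then show that $W$ and $W^*$ are bounded on $H^2$, $H^1$ and $W^{1,6}$, and that $W^*$ is bounded on $W^{1,6/5}$.

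So the free dispersive and endpoint Strichartz estimates [KT] transfer to $H$. With $\mathrm{St}=L^\infty_tH^1\cap L^2_tW^{1,6}$,
$$\|e^{itH}P_cf\|_q\lesssim|t|^{-3(1/2-1/q)}\|f\|_{q'}\qquad(2\le q\le p),\tag{4}$$
$$\|\xi\|_{\mathrm{St}}\lesssim\|\xi(t_0)\|_{H^1}+\|i\dot\xi+H\xi\|_{L^2_tW^{1,6/5}}\qquad(\xi=P_c\xi).\tag{5}$$
The bijection $u_+\mapsto\xi_+=\overline{W\overline{u_+}}$ from $H^1_r$ to $P_cH^1_r$ satisfies
$$\|e^{itH}\xi_+-e^{-it\Delta}u_+\|_{H^1}\to0\qquad(t\to\infty).\tag{6}$$
This holds in $L^2$ by definition, in $H^1$ for $H^2$ data by interpolation, and in general by density.

The bifurcation lemma [GNT, Lemma 2.1] gives solitons $\Phi[z]$, with frequencies $\Omega[z]$, for small $z\in\mathbb C$. The map $\Phi$ is $C^1$ into $H^2\cap W^{1,1}$, and
$$\Phi[e^{i\theta}z]=e^{i\theta}\Phi[z],\qquad(\Phi[z]|\phi_0)=z,\qquad\Phi[z]=z\phi_0+o(|z|).$$
Hence, for small $z\neq0$, $E(\Phi[z])<0$ and $M(\Phi[z])$ increases strictly with $|z|$.

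### 2.3 Rescaling

For $\lambda=\omega^{-1/2}$, the map $u\mapsto\lambda u(\lambda^2t,\lambda x)$ turns (1) into
$$i\dot u+H_\lambda u=|u|^2u,\qquad H_\lambda=-\Delta+V_\lambda,\quad V_\lambda(x)=\lambda^2V(\lambda x).\tag{7}$$
It preserves the $L^3$ norm and takes $H^1_\omega$ isometrically to $H^1$. It divides the mass by $\lambda$ and multiplies the energy by $\lambda$. We write $E_\lambda$ for the energy of (7), and say that a solution of (7) scatters if the unscaled one does. Set $V_0=0$. By (V1),
$$\|V_\lambda\|_2+\|x\cdot\nabla V_\lambda\|_{L^2+L^\infty}\lesssim\lambda^{1/2}.\tag{8}$$
From now on $\lambda$ and $\varepsilon$ lie below thresholds that we lower finitely many times. Implicit constants are independent of both.

Since $L_+$ is invertible, the implicit function theorem gives a unique real solution $Q_\lambda$ near $Q$ of $(H_\lambda+1)Q_\lambda=Q_\lambda^3$. It is continuous in $\lambda$, and $\|Q_\lambda-Q\|_{H^1}\lesssim\lambda^{1/2}$. By definition $\Psi[\omega]=\Psi_\lambda:=\lambda^{-1}Q_\lambda(\cdot/\lambda)$. Note that $E_\lambda(Q_\lambda)\to G(Q)/8>0$. Put
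$$A=E_\lambda+M,\qquad h(u)=G(Q_\lambda)-G(u),\qquad d(u)=\min_\theta\|u-e^{i\theta}Q_\lambda\|_{H^1}.$$
As $Q_\lambda$ is a critical point of $A$, for small $v$ we have
$$DA(Q_\lambda+v)=B(v,\cdot)+\text{error},\qquad h(Q_\lambda+v)=-4\langle Q^3,v\rangle+\text{error},\tag{9}$$
with errors $O(\lambda^{1/2}\|v\|_{H^1}+\|v\|_{H^1}^2)$.

When $d(u)$ is small, we remove the phase by setting
$$\pi(u)=e^{-i\arg(u|Q^3)}u-Q_\lambda\in Y.$$
This map is smooth and phase invariant, and it vanishes at $Q_\lambda$. Hence $\|\pi(u)\|_{H^1}\sim d(u)$.

**Lemma 1.** *For each ball in $H^1_r$ there is $\tau>0$ such that, for $|t|\le\tau$, the flow maps $S_\lambda(t)$ of (7) are uniformly bounded in $C^2$ on the ball and converge there to $S_0(t)$ in $C^1$ as $\lambda\to0$. Solutions belong to $\mathrm{St}$ locally in time.*

*Proof.* Solve the Duhamel equation for $e^{-it\Delta}$ in $\mathrm{St}([-\tau,\tau])$, with $\tau\le1$. By [KT, Theorem 10.1] it suffices to bound the source term and its gradient in $L^1_tL^2+L^2_tL^{6/5,2}$, where $L^{6/5,2}\supset L^{6/5}$ is the Lorentz space.

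Since $\||u|^2u\|_{W^{1,6/5}}\lesssim\|u\|_{H^1}^3$, the nonlinearity gives a trilinear map of norm $O(\tau^{1/2})$. For the potential we use (8), Hardy's inequality, $|\nabla V_\lambda|=|x\cdot\nabla V_\lambda|/|x|$ and $|x|^{-1}\in L^{3,\infty}$:
$$\|V_\lambda u\|_{6/5}+\|V_\lambda\nabla u\|_{6/5}+\|u\nabla V_\lambda\|_{L^{6/5,2}+L^2}\lesssim\lambda^{1/2}\big(\|u\|_{W^{1,3}}+\|u\|_\infty+\|\nabla u\|_2\big).$$
So the potential gives a linear operator on $\mathrm{St}$ of norm $O(\lambda^{1/2})$. The Duhamel map is therefore a uniform contraction. Its fixed point depends smoothly, with uniform bounds, on the data and on this operator. ∎

Fix such a $\tau$ for the ball of radius $\|Q\|_{H^1}+2$, so small that $\nu:=e^{\alpha\tau}<3/2$. Comparing $u$ with the solutions $e^{i(\theta-t)}Q_\lambda$ gives
$$d(u(t))\lesssim d(u(s))\qquad\text{if }d(u(s))\le1\text{ and }|t-s|\le\tau.\tag{10}$$

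## 3. A scattering criterion

**Lemma 2.** *There is $c_0\in(0,\|Q\|_3/2)$ with the following property. Let $u$ solve (1) with $\|u\|_3\le c_0$ on $I=[T,T')$. Put $z=(u|\phi_0)$, $\xi=u-\Phi[z]$ and $\xi^0(t)=e^{i(t-T)H}\xi(T)$. Then*
$$\|\xi-\xi^0\|_{\mathrm{St}(I)}\le\|\xi^0\|_{L^2(I;W^{1,6})}.\tag{11}$$
*If $T'=T_+$, then $T_+=\infty$ and $\xi(t)-e^{-it\Delta}u_+\to0$ in $H^1$ for some $u_+$.*

*Proof.* The function $z$ is $C^1$, $|z|\lesssim c_0$, and $\xi=P_c\xi$. Write $\Phi=\Phi[z]$ and $N=|u|^2u-|\Phi|^2\Phi$. Since $D\Phi[z](iz)=i\Phi$,
$$i\dot\xi+H\xi=N-iD\Phi[z](\dot z+i\Omega z).$$
Pairing with $\phi_0$ gives $i(\dot z+i\Omega z)=(N|\phi_0)$. So the right side is $O(\|N\|_{W^{1,6/5}})$ in $W^{1,6/5}$. By Hölder's inequality,
$$\|N\|_{W^{1,6/5}}\lesssim(\|u\|_3+\|\Phi\|_{W^{1,3}})^2\|\xi\|_{W^{1,6}}\lesssim c_0^2\|\xi\|_{W^{1,6}}.$$
For small $c_0$, (5) yields $\|\xi-\xi^0\|_{\mathrm{St}}\le\frac12\|\xi\|_{L^2W^{1,6}}$ on each compact interval $[T,t]\subset I$. This implies (11).

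If $T'=T_+$, then $u$ is bounded in $H^1$, hence global, and the source term lies in $L^2([T,\infty);W^{1,6/5})$. By (5), $e^{-itH}\xi(t)$ is Cauchy in $H^1$. Now apply (6). ∎

We take $z_*$ so small that $\|\Phi[z]\|_3\le c_0/2$ for $|z|\le z_*$. Free $H^1$ waves tend to zero in $L^3$, so there is $c_1>0$ such that
$$\limsup_{t\to T_+}\|u\|_3<c_1\ \Longrightarrow\ u\text{ scatters}\ \Longrightarrow\ \limsup_{t\to\infty}\|u\|_3\le\tfrac14\|Q\|_3.\tag{12}$$
We take $\omega_*$ so large that $\|\Psi[\omega]\|_3\ge\frac12\|Q\|_3$ for $\omega>\omega_*$. Then $\mathcal S$, $\mathcal B$ and $\mathcal T_\delta$ are pairwise disjoint for small $\delta$.

**Lemma 3.** *$\mathcal S$ is open.*

*Proof.* Let $\tilde u$ scatter with parameter $\tilde z(t)$, and choose $\limsup|\tilde z|<z'<z''<z_*$. By (6), $\tilde u=\Phi[\tilde z]+e^{itH}\xi_++o(1)$ in $H^1$. Pairing with $\phi_0$, we see that the decomposition of Lemma 2 has $z=\tilde z+o(1)$ and $\xi=e^{itH}\xi_++o(1)$.

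Given $\sigma>0$, we can therefore find $T$ such that every solution $u$ with data close enough to $\tilde u(0)$ satisfies
$$|z(T)|<z',\qquad\|\xi^0\|_{L^2([T,\infty);W^{1,6})}+\sup_{t\ge T}\|\xi^0(t)\|_3\le\sigma .$$
For small $\sigma$ we have $\|u(T)\|_3<c_0$. As long as $\|u\|_3\le c_0$, (11) gives $\|\xi(t)\|_3\lesssim\sigma$ and $\|\xi(t)\|_2=\|\xi(T)\|_2+O(\sigma)$.

The mass $M(u)=M(\Phi[z])+M(\xi)+O(\|\xi\|_3)$ is conserved. So $M(\Phi[z(t)])$ changes by $O(\sigma)$, with a constant depending on $M(\tilde u)$. For small $\sigma$ this gives $|z(t)|<z''$, and then $\|u(t)\|_3\le c_0/2+O(\sigma)<c_0$. By continuity these bounds persist, and $u$ scatters by Lemma 2. ∎

**Lemma 4.** *There are $a\in(0,\|Q\|_4/2)$, $T_0\ge1$ and $d_0>0$, independent of $\lambda$, with the following property. Let $u$ solve (7) with $\|u\|_2\le2\|Q\|_2$. Suppose that $t_0\ge T_0$ and*
$$\|u\|_4\le2\|Q\|_4\ \text{ on }[0,t_0],\qquad\|u\|_4\le a\ \text{ on }[t_0-T_0,t_0].$$
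*Suppose also that either $d(u(0))\le d_0$, or $t_0$ is sufficiently large depending on $u(0)$. Then $\|u(t)\|_4\le a$ for all $t\ge t_0$, and $u$ scatters.*

*Proof.* The normalized eigenfunction of $H_\lambda$ is $\lambda^{3/2}\phi_0(\lambda x)$, whose $L^4$ norm is $O(\lambda^{3/4})$. Let $P_\lambda$ project onto its orthogonal complement, and put $U(t)=e^{itH_\lambda}P_\lambda$. By scaling, $U$ satisfies (4) with the same constant. It is also uniformly bounded on $H^1$, because $\langle(H_\lambda+1)f,f\rangle\sim\|f\|_{H^1}^2$.

Suppose that $t\ge t_0$ and $\|u\|_4\le a$ on $[t_0-T_0,t]$. Write
$$P_\lambda u(t)=U(t)u(0)-i\Big(\int_0^{t-1}+\int_{t-1}^t\Big)U(t-s)(|u|^2u)(s)\,ds=:U(t)u(0)+I_1+I_2 .$$
By (4) with $q=4$, $\|I_2\|_4\lesssim a^3$.

The term $I_1=U(1)u(t-1)-U(t)u(0)$ is bounded in $L^2$. Interpolation with the mass gives $\||u|^2u\|_{p'}\lesssim\|u\|_4^{2+4/p}\lesssim\|u\|_4^2$. Put $\beta=3(\frac12-\frac1p)>1$. Using (4) with $q=p$ and splitting the integral at $t-T_0$, we get $\|I_1\|_p\lesssim T_0^{1-\beta}+a^2$. Interpolating between $L^2$ and $L^p$, we conclude that
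$$\|u(t)\|_4\le\|U(t)u(0)\|_4+C\big[\lambda^{3/4}+a^3+(T_0^{1-\beta}+a^2)^{\sigma}\big],\qquad\sigma=\frac{p}{2(p-2)}>\frac12 .$$
Choose $a$ small, then $T_0$ large and $\lambda$ small, so that the second term is at most $a/4$.

For any $f\in H^1_r\cap L^{4/3}$,
$$\|U(t)u(0)\|_4\lesssim t^{-3/4}\|f\|_{4/3}+\|u(0)-f\|_{H^1}.$$
In the first case take $f=e^{i\theta}Q$, with $d_0$ small and $T_0$ large. In the second case take $f$ close to $u(0)$. Either way $\|U(t)u(0)\|_4\le a/4$, so $\|u(t)\|_4\le a/2$.

By continuity, $\|u\|_4\le a$ on $[t_0,T_+)$. Finally $\|u\|_3\le\|u\|_2^{1/3}a^{2/3}<c_1$ if $a$ was chosen small, so (12) applies. ∎

## 4. The virial inequality

We work in the open set
$$\mathcal O_\varepsilon=\{u\in H^1_r:\ |M(u)-M(Q_\lambda)|<\varepsilon^2,\ E_\lambda(u)<(1+\varepsilon^2)E_\lambda(Q_\lambda)\},$$
which is invariant under (7). On this set,
$$A(u)-A(Q_\lambda)\le C\varepsilon^2,\qquad\|u\|_{H^1}^2\lesssim1+G(u)\lesssim1+|h(u)|.\tag{13}$$

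**Lemma 5.** *On $\mathcal O_\varepsilon$ we have $d\lesssim|h|+\varepsilon$.*

*Proof.* Suppose first that $d(u)$ is below a small fixed constant, and let $v=\pi(u)$. By (3) with $f=Q$,
$$\|v\|_{H^1}^2\le C B(v,v)+C'\langle Q^3,v\rangle^2.$$
By (9) and (13), the right side is at most $C''(\varepsilon^2+h^2)+\frac12\|v\|_{H^1}^2$. This proves the claim in this case.

Next, $d\to0$ along any sequence $u_n$ for which $\lambda,\varepsilon,h\to0$. Indeed, along such a sequence
$$\|u_n\|_2\to\|Q\|_2,\qquad G(u_n)\to G(Q),\qquad\limsup\|\nabla u_n\|_2\le\|\nabla Q\|_2.$$
Any weak limit has $G=G(Q)$, by the compact embedding. By (2), it also has the same $L^2$ and $\dot H^1$ norms as $Q$. So the convergence is strong and the limit is $e^{i\theta}Q$.

The first case thus covers $|h|\le h_1$ for some fixed $h_1>0$. For $|h|\ge h_1$ the claim follows from (13). ∎

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $r=|x|$ and $R\ge1$, put
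$$\chi_R=\chi(r/R),\qquad\psi(r)=\int_0^r\chi_R^2,\qquad k=\psi'+2\psi/r .$$
Then $0\le\psi\le\min(r,2R)$, $0\le k\le3$, $k=3$ for $r\le R$, and $|\Delta k|\lesssim R^{-2}$. For radial solutions of (7), the virial identity reads $\frac d{dt}J(u)=K(u)$, where
$$J(u)=2\operatorname{Im}\int\psi\,u\,\partial_r\bar u,\qquad K(u)=\int4\chi_R^2|\nabla u|^2-k|u|^4-(\Delta k+2\psi\,\partial_rV_\lambda)|u|^2 .$$
Applying it to $e^{-it}Q_\lambda$ gives $J(Q_\lambda)=K(Q_\lambda)=0$.

**Lemma 6.** *There is $c>0$ with the following property. Given $\kappa>0$, if $R$ is large and $\lambda,\varepsilon$ are small, then on $\mathcal O_\varepsilon$*
$$h\le-\varepsilon\ \Longrightarrow\ K\le h/2,\qquad\qquad h\ge\varepsilon\ \Longrightarrow\ K\ge c\,h\,(G-\kappa).$$

*Proof.* Here $o(1)$ tends to zero as $(R^{-1},\lambda,\varepsilon)\to0$, uniformly in $u$. We have $K=8E_\lambda-G-4D+\mathcal R$, where
$$D(u)=\int(1-\chi_R^2)|\nabla u|^2,\qquad\mathcal R(u)=\int(3-k)|u|^4-(\Delta k+2\psi\,\partial_rV_\lambda+4V_\lambda)|u|^2 .$$
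Write $[X]=X(u)-X(Q_\lambda)$. Since $K(Q_\lambda)=0$,
$$K=h+8[E_\lambda]-4[D]+[\mathcal R].\tag{14}$$
Clearly $D\ge0$ and $D(Q_\lambda)=o(1)$. By Strauss's inequality and (8), $|\mathcal R(u)|\le o(1)\|u\|_{H^1}^2$ on $\mathcal O_\varepsilon$. For the same reasons, $\mathcal R$ has Lipschitz constant $o(1)$ on bounded subsets of $H^1_r$.

*Case $\varepsilon\le|h|\le h_0$, with $h_0$ a small constant.* Lemma 5 gives $d\lesssim|h|$. We have
$$[E_\lambda]=[A]-[M]=O(d^2+\varepsilon^2),\qquad[D]=o(1)d+O(d^2),\qquad[\mathcal R]=o(1)d.$$
So $|K-h|\le(Ch_0+o(1))|h|$, with $C$ independent of $R$. Fix $h_0$ with $Ch_0\le1/4$. Then $|K-h|\le|h|/2$. This gives both claims, since $G$ is bounded.

*Case $h\le-h_0$.* By (13), (14) and $D(u)\ge0$, we have $K\le h+o(1)(1+|h|)\le h/2$.

*Case $h\ge h_0$.* Now $u$ is bounded in $H^1$. Hence
$$K\ge4\|\nabla(\chi_Ru)\|_2^2-3G(u)-o(1).$$
Also $G(\chi_Ru)=G(u)-o(1)$ by Strauss's inequality, and $\|\chi_Ru\|_2\le\|Q\|_2+o(1)$. The number $y=G(u)/G(Q)$ is at most a fixed constant less than $1$. Applying (Q1) to $\chi_Ru$ gives
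$$K\ge3G(Q)(y^{2/3}-y)-o(1)\ge c'G(u)-o(1).$$
Since $h_0\le h\le G(Q_\lambda)$, this is at least $ch(G-\kappa)$ for a small fixed $c$, once the $o(1)$ term is below $ch_0\kappa$. ∎

## 5. Blow-up, scattering and no return

**Proposition 7.** *There is $C_*$ such that, for all small $\lambda$ and $\varepsilon$, every solution of (7) in $\mathcal O_\varepsilon$ satisfies the following.*

* **(a)** *If $h\le-\varepsilon$ on some interval $[t_1,T_+)$, then $T_+<\infty$.*
* **(b)** *If $h\ge\varepsilon$ on some interval $[t_1,T_+)$, then $u$ scatters.*
* **(c)** *If $|h|\le\varepsilon$ at two times $t_1\le t_2$, then $d\le C_*\varepsilon$ on $[t_1,t_2]$.*

*Proof.* Call a time interval of length $T_0$ a *window* if $\|u\|_4\le a$ on it, with $a$ and $T_0$ from Lemma 4. Consider an interval $I=[s_1,s_2]$ such that
$$h\ge\varepsilon\text{ on }I,\qquad I\text{ contains no window},\qquad\|u(s_2)\|_4\ge a.\tag{15}$$
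We claim that $\int_Ih\,dt\le C_1\int_IhG\,dt$ for a fixed constant $C_1$.

On $I$, $u$ is uniformly bounded in $H^1$ by (13), so $\dot u$ is uniformly bounded in $H^{-1}$. Interpolation gives $\|u(t)-u(s)\|_4\lesssim|t-s|^{1/8}$.

Let $I'$ be a component of $\{t\in I:\|u\|_4<a\}$. Its length is at most $T_0$, and $\|u\|_4=a$ at its right endpoint. Hence $\|u\|_4\ge a/2$ on a fixed fraction of $I'$. As $h\sim1$ on $I'$, we get $\int_{I'}h\lesssim\int_{I'}hG$. Outside these components $G\ge a^4$. This proves the claim.

The constant $C_1$ does not involve $R$. Apply Lemma 6 with $\kappa=1/(2C_1)$, which fixes $R$ once and for all. Under (15) we obtain
$$J(u(s_2))-J(u(s_1))\ge c\int_Ih(G-\kappa)\,dt\ge c\kappa\int_Ih\,dt.\tag{16}$$

(a) By (13), $J^2\lesssim1+|h|$. Hence $\dot J\le-|h|/2\le-c''\varepsilon(1+J^2)$. So $\arctan J$ decreases at a fixed rate, which is possible only for a finite time.

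(b) By (13), $u$ is global and $J$ is bounded. Suppose that $u$ does not scatter. By Lemma 4, with time origin $t_1$, there is no window after some time $s_1$. Then (15) holds for arbitrarily large $s_2$. By (16), $\varepsilon(s_2-s_1)$ stays bounded, which is absurd.

(c) At times when $|h|\le\varepsilon$, Lemma 5 gives the claim. Passing to a subinterval, we may assume that $|h|=\varepsilon$ at $t_1,t_2$ and $|h|>\varepsilon$ in between. At both endpoints $d\lesssim\varepsilon$, and hence $|J|\lesssim\varepsilon$. We claim that
$$\int_{t_1}^{t_2}|h|\,dt\lesssim\varepsilon.$$
If $h<0$, this follows by integrating $\dot J\le h/2$. If $h>0$, then $d(u(t_1))\le d_0$ and $\|u(t_2)\|_4>a$. By Lemma 4, $[t_1,t_2]$ contains no window, so (16) applies.

Consequently each $t\in[t_1,t_2]$ lies within $\tau$ of a time $s$ with $|h(u(s))|\lesssim\varepsilon$. Take $s=t_1$ if $t\le t_1+\tau$, and otherwise average over $[t-\tau,t]$. Lemma 5 and (10) give $d(u(t))\lesssim\varepsilon$. ∎

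**Corollary 8.** *The map $\lambda\mapsto M(\Psi_\lambda)$ is a homeomorphism between intervals $(0,\lambda_0)$ and $(0,\mu_0)$, and $\mathscr E_1(M(\Psi_\lambda))=E(\Psi_\lambda)$.*

*Proof.* Let $\varphi$ be a soliton with $M(\varphi)=M(\Psi_\lambda)$ and $E(\varphi)\le E(\Psi_\lambda)$. Its rescaling lies in $\mathcal O_\varepsilon$ for every $\varepsilon>0$, and $h$ is constant along its orbit.

By (a), $h\ge0$. If $h=0$, Lemma 5 with $\varepsilon\to0$ gives $\varphi=e^{i\theta}\Psi_\lambda$. If $h>0$, the standing wave scatters by (b). Since free waves decay in $L^3$, this forces $\varphi=\Phi[z]$ for some $z$.

There is exactly one circle of ground states with this mass, and $E(\Phi[z])<0<E(\Psi_\lambda)$. This identifies $\mathscr E_1$.

If $\Psi_\lambda$ and $\Psi_{\lambda'}$ have equal masses, take $\varphi$ to be the one with lower energy. Then they agree up to a phase, so $\lambda=\lambda'$. Finally, $M(\Psi_\lambda)=\lambda M(Q_\lambda)$ is continuous and tends to $0$. ∎

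## 6. A chart near the excited state

**Lemma 9.** *Let $X$ be a real Hilbert space, and let $\Lambda(b,x)=(\nu b,\Lambda_0x)$ on $\mathbb R\oplus X$, with $\|\Lambda_0\|\le1<\nu$. Let $F$ be a $C^1$ map of this space with $F(0)=0$ and $\|DF-\Lambda\|\le\eta$, where $\eta$ is small in terms of $\nu$. Then there is $\gamma\in C^1(X,\mathbb R)$, with $\gamma(0)=0$ and $\|D\gamma\|\lesssim\eta$, such that $f(b,x)=b-\gamma(x)$ satisfies*
$$f(F(v))=\beta(v)f(v)\quad\text{for some }\beta(v)\ge\nu-2\eta>1.$$

*Proof.* For $\ell\in X^*$ with $\|\ell\|\le1$, let $(1,\ell)$ be the functional $(b,x)\mapsto b+\ell x$. We can write $(1,\ell)\circ DF(v)=\beta\cdot(1,\Gamma_v\ell)$ with $\beta\ge\nu-2\eta$.

The map $\Gamma_v$ is $O(\eta)$-close in $C^1$ to $\ell\mapsto\nu^{-1}\ell\Lambda_0$. It is therefore a contraction of a ball $\|\ell\|\le C\eta$, uniformly in $v$. So the continuous maps defined by $\ell_0=0$ and $\ell_{n+1}(v)=\Gamma_v\ell_n(F(v))$ converge uniformly to a continuous map $\ell_\infty$.

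Let $f_n$ be the first component of $F^n$. By induction, $Df_n=\beta_n\cdot(1,\ell_n)$ with $\beta_n\ge(\nu-2\eta)^n$. Thus $\{f_n=0\}$ is the graph of a $C^1$ function $\gamma_n$, with $\gamma_n(0)=0$ and $D\gamma_n(x)=-\ell_n(\gamma_n(x),x)$.

The map $F$ sends the graph of $\gamma_{n+1}$ into that of $\gamma_n$. On these graphs $|b|\le|x|$, so $F$ multiplies $|x|$ by at most $1+2\eta$. Hence $|f_n(\gamma_{n+1}(x),x)|\le(1+2\eta)^n|x|$, and
$$|\gamma_{n+1}(x)-\gamma_n(x)|\le\Big(\frac{1+2\eta}{\nu-2\eta}\Big)^n|x|.$$
So $\gamma_n$ converges to some $\gamma$. The derivatives $D\gamma_n$ converge pointwise and boundedly to the continuous map $-\ell_\infty(\gamma(x),x)$. Integrating along segments shows that $\gamma$ is $C^1$ with this derivative.

The graph of $\gamma$ is forward invariant, so $f\circ F$ vanishes on it. Since $\partial_b(f\circ F)\ge\nu-2\eta$, the mean value theorem finishes the proof. ∎

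**Linear coordinates.** Write $g=g_1+ig_2$ in (Q3), so that $L_+g_1=\alpha g_2$ and $L_-g_2=-\alpha g_1$. Then $\langle Q,g_1\rangle=0$ and $g_2\notin\mathbb RQ$, and
$$\langle L_+g_1,g_1\rangle=-\langle L_-g_2,g_2\rangle<0.$$
By (3) with $f=Q$, it follows that $\langle Q^3,g_1\rangle\ne0$.

Let $\Pi$ be the projection onto $Y$ along the null vector $iQ$ of $\mathcal L$. Put $g_+=\Pi g$ and $g_-=\overline{g_+}$. After multiplying $g$ by a real number,
$$B(g_\pm,g_\pm)=0,\qquad B(g_+,g_-)=-1,\qquad\langle Q,g_\pm\rangle=0,\qquad\langle Q^3,g_+\rangle<0.$$
Each $v\in Y$ is uniquely $v=b_+g_++b_-g_-+\zeta$ with $B(\zeta,g_\pm)=0$. By (3) with $f=g_1$, the formula $|v|^2=b_+^2+b_-^2+B(\zeta,\zeta)$ defines a Hilbert norm equivalent to the $H^1$ norm. We have
$$B(v,v)=-2b_+b_-+|\zeta|^2.\tag{17}$$
Conjugation preserves this norm and exchanges $b_+$ and $b_-$.

Consider the map $F(v)=\pi(S_\lambda(\tau)(Q_\lambda+v))$ near $0\in Y$. It fixes $0$. By Lemma 1, $DF(v)$ converges in norm to $\Lambda=\Pi e^{\tau i\mathcal L}$ as $(\lambda,v)\to0$.

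The linearized flow preserves $B$ and fixes $iQ$. So $\Lambda$ preserves $B$, and $\Lambda g_\pm=\nu^{\pm1}g_\pm$. It follows that $\Lambda$ preserves the space of the $\zeta$'s and is an isometry there. Thus $\Lambda$ has the form required in Lemma 9, with $b=b_+$.

**Proposition 10.** *For each small $\eta>0$ there is $\rho>0$ such that the following holds for all small $\lambda$. On $\{v\in Y:|v|<2\rho\}$ the errors in (9) are at most $\eta|v|$, and there is a $C^1$ map $\Xi$ into $Y$ with $\Xi(0)=0$ and $\|D\Xi-\mathrm{Id}\|\lesssim\eta$. For $u=e^{i\theta}(Q_\lambda+v)$ and $w=\Xi(v)$:*

* *the solution with data $u$ scatters if and only if $b_+(w)>0$, and blows up in positive time if and only if $b_+(w)<0$;*
* *the same holds for the data $\bar u$, with $b_-(w)$ in place of $b_+(w)$;*
* *$M(u)=M(Q_\lambda)+\langle Q,w\rangle$.*

*Proof.* Implicit constants here are independent of $\eta$. Choose $r_0\le1$ such that, for $|v|\le2r_0$ and small $\lambda$, we have $\|DF(v)-\Lambda\|\le\eta$ and the errors in (9) are at most $\eta|v|$.

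The map $\Lambda+\chi(|v|/r_0)(F-\Lambda)$ equals $F$ for $|v|\le r_0$, and its derivative is $\Lambda+O(\eta)$ everywhere. Let $f$ be the function that Lemma 9 gives for this map. Then $f(0)=0$ and $Df=b_++O(\eta)$.

Put $\varepsilon_1=\eta r_0$. Choose $\rho\le\varepsilon_1/2$ such that $|v|<2\rho$ implies $Q_\lambda+v\in\mathcal O_{\varepsilon_1}$ and $|h(Q_\lambda+v)|\le\varepsilon_1$. For such $v$, let $u(t)$ be the solution with data $Q_\lambda+v$. Follow $v_n=F^n(v)=\pi(u(n\tau))$ until it leaves the ball $|v|\le r_0$.

If it never leaves, then $f(v)=0$, since otherwise $|f(v_n)|$ would grow geometrically. In this case $u$ is global, and it does not scatter, by (12).

Otherwise let $n$ be the first index with $|v_n|>r_0$. Then $|v_n|\le2r_0$. For $j<n$,
$$|b_-(v_{j+1})|\le\nu^{-1}|b_-(v_j)|+\eta r_0,$$
so $b_-(v_n)=O(\eta r_0)$. By (9) and (13), $B(v_n,v_n)\le C\eta r_0^2$. Then (17) gives $|\zeta(v_n)|^2\lesssim\eta r_0^2$. Therefore
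$$v_n=b\,g_++O(\eta^{1/2}r_0),\qquad|b|\ge r_0/2 .$$
For small $\eta$, both $f(v_n)$ and $h(u(n\tau))$ have the sign of $b$. By Lemma 9, so does $f(v)$.

Also $d(u(n\tau))\gtrsim r_0$, so $d(u(n\tau))>C_*\varepsilon_1$ for small $\eta$. By Proposition 7(c), $|h|>\varepsilon_1$ on all of $[n\tau,T_+)$. By parts (a) and (b), $u$ scatters if $f(v)>0$ and blows up if $f(v)<0$.

It remains to straighten the coordinates. The functional $\langle Q,\cdot\rangle$ vanishes on $g_\pm$ but not on $Y$. So there is $q\in Y$ with $b_\pm(q)=0$ and $\langle Q,q\rangle=1$. The map
$$\Xi(v)=v+\big(f(v)-b_+(v)\big)g_++\big(f(\bar v)-b_-(v)\big)g_-+\big(M(Q_\lambda+v)-M(Q_\lambda)-\langle Q,v\rangle\big)q$$
has all the stated properties. ∎

For small $\eta$, $\Xi$ is a diffeomorphism onto an open set containing $\{|w|<\rho\}$. So $(\theta,w)$ is a $C^1$ chart near the circle $\{e^{i\theta}Q_\lambda\}$. After undoing the scaling, it is a chart near $\{e^{i\theta}\Psi_\lambda\}$.

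## 7. Proof of the theorem

There is $C_2$, independent of $\eta$, such that for small $\varepsilon$ every $u$ with $d(u)\le C_*\varepsilon$ lies in the chart with $|w|<C_2\varepsilon$. Fix $\eta$ small in terms of $C_2$, as required in Step 3. Then take $\mu$ and $\varepsilon$ small, with $C_2\varepsilon<\rho$. Put
$$\delta=2C_*\varepsilon,\qquad\mathcal M=\mathcal H\setminus(\mathcal S\cup\mathcal B).$$
Note that $0\in\mathcal S$. By Corollary 8, $\mathcal H\setminus\{0\}$ is open. We rescale each of its elements using the unique $\lambda$ for which it has the mass of $\Psi_\lambda$. By the same corollary, the result lies in $\mathcal O_\varepsilon$.

**Step 1: classification.** Take a solution with data in $\mathcal M$. By Proposition 7(a) and (b), the times at which $|h|\le\varepsilon$ accumulate at $T_+=\infty$. By (c), $d\le C_*\varepsilon$ for all large $t$. Since $\mathcal T_\delta$ is disjoint from $\mathcal S\cup\mathcal B$, we get
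$$\mathcal M=\mathcal T_\delta\cap\mathcal H.$$
Together with Lemma 3, this proves assertion 1.

For data in $\mathcal M\cap\overline{\mathcal M}$, these times accumulate at both $\pm\infty$. Then (c) gives $d\le C_*\varepsilon$ for all $t$, so $\mathcal M\cap\overline{\mathcal M}\subset\mathcal N_\delta$.

**Step 2: local structure and the nine sets.** Every orbit in $\mathcal M$ enters a chart of Proposition 10. The flow maps are local diffeomorphisms preserving $\mathcal H$, $\mathcal S$, $\mathcal B$ and their conjugates. So near each point of $\mathcal M$ there are $C^1$ coordinates in which
$$\mathcal S=\{b_+>0\},\qquad\mathcal M=\{b_+=0\},\qquad\mathcal B=\{b_+<0\},\tag{18}$$
and the conjugate sets are described in the same way by $b_-$.

Hence $\mathcal M$ and $\mathcal M\cap\overline{\mathcal M}$ are $C^1$ manifolds of codimensions one and two. Moreover, $\mathcal M\setminus\overline{\mathcal M}$ is the disjoint union of the relatively open sets $\mathcal M\cap\overline{\mathcal S}$ and $\mathcal M\cap\overline{\mathcal B}$.

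If $M(\Psi_\lambda)<\mu$, the chart points $w=b_+g_++b_-g_-$ with small $b_\pm$ lie in $\mathcal H$ and have mass $M(\Psi_\lambda)$. They realize all nine sign patterns. So each of the nine sets contains an orbit of every mass in $(0,\mu)$, which proves assertion 2. In particular $\mathcal M$ contains orbits that blow up in negative time, so it is unbounded.

**Step 3: connectedness.** Fix $\lambda$ with $M(\Psi_\lambda)<\mu$. Put
$$X_0=\{w\in Y:\ b_+(w)=0=\langle Q,w\rangle\},\qquad \mathcal E(w)=A(Q_\lambda+\Xi^{-1}w)-A(Q_\lambda),$$
and $E_*=\varepsilon^2E_\lambda(Q_\lambda)$. The points of $\mathcal M$ of mass $M(\Psi_\lambda)$ with $\theta=0$ and $|w|<C_2\varepsilon$ form the set
$$\Sigma=\{w\in X_0:\ |w|<C_2\varepsilon,\ \mathcal E(w)<E_*\}.$$

This is an open neighbourhood of $0$ in $X_0$. We claim that it is star-shaped about $0$. For $w\in\Sigma$ and $0\le s\le1$, (9) and (17) give
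$$\Big|\frac d{ds}\mathcal E(sw)-s|\zeta(w)|^2\Big|\le C\eta s|w|^2\le sE_*/2,$$
where the last inequality is our condition on $\eta$. If $|\zeta(w)|^2\ge E_*/2$, then $\mathcal E(sw)$ is nondecreasing in $s$. Otherwise $\mathcal E(sw)\le E_*/2$. In both cases $sw\in\Sigma$.

Now let $\mathcal A$ be one of the four sets
$$\mathcal M,\qquad\mathcal M\cap\overline{\mathcal S},\qquad\mathcal M\cap\overline{\mathcal M},\qquad\mathcal M\cap\overline{\mathcal B}.$$
Its intersection with $\Sigma$ is cut out by a convex cone: all of $X_0$, or $b_->0$, $b_-=0$, $b_-<0$ respectively. This intersection is nonempty. It is path connected, because each of its points can be moved radially into a small ball about $0$ contained in $\Sigma$.

By Step 1, every point of $\mathcal A$ of mass $M(\Psi_\lambda)$ is joined to $\Sigma$ within $\mathcal A$ by its orbit, followed by a phase rotation. So each mass level of $\mathcal A$ is nonempty and path connected.

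Moving a point of $\mathcal A\cap\Sigma$ slightly in the direction $\pm q$ keeps it in $\mathcal A$ and reaches all nearby masses. The path component of $\mathcal A$ containing a mass level is therefore locally constant on $(0,\mu)$. Hence $\mathcal A$ is connected. This completes assertions 3 and 4 and, after conjugation, assertion 6.

**Step 4: the separated neighbourhood.** For each $\varphi\in\mathcal M$, take a coordinate ball $U_\varphi\subset\mathcal H$ centred at $\varphi$ on which (18) holds. The union $U$ of these balls is an open neighbourhood of $\mathcal M$. It is connected because $\mathcal M$ is.

The set $U\setminus\mathcal T_\delta$ is the disjoint union of $U\cap\mathcal S$ and $U\cap\mathcal B$. Both are open, being unions of open half-balls. If $\varphi'\in U_\varphi\cap\mathcal M$, then the half-balls $U_\varphi\cap\mathcal S$ and $U_{\varphi'}\cap\mathcal S$ meet. So the component of $U\cap\mathcal S$ containing $U_\varphi\cap\mathcal S$ is locally constant in $\varphi\in\mathcal M$, and hence constant. Thus $U\cap\mathcal S$ is connected. The same argument applies to $U\cap\mathcal B$, and assertion 5 follows. ∎

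## References

[AIKN] T. Akahori, S. Ibrahim, H. Kikuchi, H. Nawa, *Global dynamics above the ground state energy for the combined power type nonlinear Schrödinger equations with energy critical growth at low frequencies*, arXiv:1510.08034.

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[DoM] B. Dodson, J. Murphy, *A new proof of scattering below the ground state for the 3d radial focusing cubic NLS*, Proc. Amer. Math. Soc. 145 (2017), 4859–4867.

[DuM] T. Duyckaerts, F. Merle, *Dynamic of threshold solutions for energy-critical NLS*, Geom. Funct. Anal. 18 (2009), 1787–1840.

[DR] T. Duyckaerts, S. Roudenko, *Threshold solutions for the focusing 3d cubic Schrödinger equation*, Rev. Mat. Iberoam. 26 (2010), 1–56.

[Gr] M. Grillakis, *Analysis of the linearization around a critical point of an infinite dimensional Hamiltonian system*, Comm. Pure Appl. Math. 43 (1990), 299–333.

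[GN] Z. Guo, K. Nakanishi, *Global dynamics above the ground state energy for the 3D Zakharov system*, arXiv:2608.14993.

[GNT] S. Gustafson, K. Nakanishi, T.-P. Tsai, *Asymptotic stability and completeness in the energy space for nonlinear Schrödinger equations with small solitary waves*, Int. Math. Res. Not. 2004, no. 66, 3559–3584.

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[HR] J. Holmer, S. Roudenko, *A sharp condition for scattering of the radial 3D cubic nonlinear Schrödinger equation*, Comm. Math. Phys. 282 (2008), 435–467.

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[Kw] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.

[MMS] S. Masaki, J. Murphy, J. Segata, *Global dynamics below excited solitons for the non-radial NLS with potential*, arXiv:2204.03176.

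[N1] K. Nakanishi, *Global dynamics below excited solitons for the nonlinear Schrödinger equation with a potential*, J. Math. Soc. Japan 69 (2017), 1353–1401.

[N2] K. Nakanishi, *Global dynamics above the first excited energy for the nonlinear Schrödinger equation with a potential*, Comm. Math. Phys. 354 (2017), 161–212.

[NS] K. Nakanishi, W. Schlag, *Global dynamics above the ground state energy for the cubic NLS equation in 3D*, Calc. Var. Partial Differential Equations 44 (2012), 1–45.

[OT] T. Ogawa, Y. Tsutsumi, *Blow-up of $H^1$ solution for the nonlinear Schrödinger equation*, J. Differential Equations 92 (1991), 317–330.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory*, Academic Press, 1979.

[St] W. Strauss, *Existence of solitary waves in higher dimensions*, Comm. Math. Phys. 55 (1977), 149–162.

[T] T. Tao, *On the asymptotic behavior of large radial data for a focusing non-linear Schrödinger equation*, Dyn. Partial Differ. Equ. 1 (2004), 1–48.

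[W1] M. Weinstein, *Nonlinear Schrödinger equations and sharp interpolation estimates*, Comm. Math. Phys. 87 (1983), 567–576.

[W2] M. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985), 472–491.
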